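# A short proof of Sivakoff's theorem on the contact process with two communities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sivakoff proved that a supercritical contact process takes an asymptotically exponential time to pass between two Erdős–Rényi graphs joined by a few edges. We give a short, self-contained proof. It uses one property of the graphs: every cut has about its expected size. No random walks, mixing estimates or quantitative branching-process estimates are needed. The proof also gives the optimal range for the number of bridges and allows the bridges to be placed adversarially.

## 1. Introduction

Let $G_1,G_2$ be graphs on disjoint sets $V_1,V_2$ of $n$ vertices each. Join them by a nonempty set $B\subset V_1\times V_2$ of edges, called *bridges*. In the contact process $\xi_t$ on the resulting graph, each infected vertex recovers at rate $1$ and infects each neighbour at rate $\lambda$. We write $\mathbb P_S$ for its law on a fixed graph with $\xi_0=S$, and $\mathbb P_v=\mathbb P_{\{v\}}$.

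Fix $b>1$, let $p=p_n\in(0,1]$, and put

$$
\lambda=\frac b{np},\qquad \rho=1-\frac1b,\qquad T=\frac{np}{|B|},\qquad F(x)=\rho\bigl(1-e^{-b\rho^2x}\bigr).
$$

Note that $b\rho^2=(b-1)^2/b$. For $\varepsilon>0$, the invasion time of the second community is

$$
\tau=\inf\{t>0:|\xi_t\cap V_2|>\varepsilon n\}.
$$

### The known result

**Theorem (Sivakoff [7, Theorem 1.2]).** *Let $G_1,G_2$ be independent copies of $\mathcal G(n,p)$, where $np=n^a$ and $a\in(0,1]$. Let $B$ be independent of them, with $|B|=o\bigl(n^a/(\log n\log\log n)\bigr)$, and let $v_0\in V_1$. There is $\varepsilon>0$ such that, for every $x\ge0$, $\mathbb P_{v_0}(\tau\le xT)\to F(x)$ in probability.*

I know of no proof other than Sivakoff's. Numbering and descriptions of that proof refer to the arXiv version of [7].

### What is new

The main contribution is a simpler proof. It also gives a stronger statement.

Let $e(S,D)$ be the number of edges between disjoint vertex sets $S$ and $D$. Call a graph on $n$ vertices *$(p,\eta)$-uniform* if, for every vertex set $S$,

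$$
\bigl|e(S,S^c)-p|S|(n-|S|)\bigr|\le \eta\,p|S|(n-|S|). \tag{1}
$$

**Theorem A.** *Fix $0<\varepsilon<\rho$ and $x\ge0$. For each $n$, let $G_1,G_2$ be deterministic $(p,\eta_n)$-uniform graphs, where $\eta_n\to0$. Let $v_0\in V_1$, and let $B$ be any set of bridges with $1\le|B|=o(np/\log n)$. Then*

$$
\mathbb P_{v_0}(\tau\le xT)\to F(x).
$$

**Corollary B.** *Fix $0<\varepsilon<\rho$ and $x\ge0$. Let $G_1,G_2\sim\mathcal G(n,p)$, and suppose $1\le m_n=o(np/\log n)$. Then*

$$
\max_{v_0\in V_1}\ \max_{1\le|B|\le m_n}\bigl|\mathbb P_{v_0}(\tau\le xT)-F(x)\bigr|\to0\quad\text{in probability.}
$$

Corollary B contains Sivakoff's theorem. It allows every $np\gg\log n$, every $\varepsilon<\rho$, and bridges that depend on the graphs. It also removes the factor $\log\log n$. Section 5 shows that the resulting bound on $|B|$ is sharp, and recovers the exponential survival theorem [7, Theorem 1.1].

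### Why the proof is simpler

The central problem is to find the probability that a *given* bridge endpoint is infected.

In [7], the dual process from that endpoint is grown to about $\log n$ particles. These are coupled to killed random walks, which must survive, avoid collisions and mix. This requires a path-counting proof of mixing on $\mathcal G(n,p)$, and quantitative comparisons with three branching processes.

We instead let the dual grow to linear size. Two sets of linear size either intersect or have many edges between them, so the infection passes from one to the other almost at once. Only the *sizes* of the process and its dual then matter. One lemma, proved with the test functions $c^{-k}$ and $1/(k+K)$, controls both. The whole proof consists of three short lemmas and a Poisson thinning, and it treats all bridges at once.

Several ideas are borrowed. The thinning of transmission attempts by the factor $\rho^2$ is Sivakoff's. Edge expansion is used to control the size of the infection by Ganesh, Massoulié and Towsley [2], in [7], and by Cator and Don [1]. Making a process meet its dual is classical in complete convergence arguments [6]; Lalley and Su [5] prove a related two-point estimate on random regular graphs. No result of [1, 2, 5, 7] is used below.

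## 2. Preliminaries

Besides Dynkin's formula for finite Markov chains, we use three textbook facts.

* **Chernoff's bound** [4, Corollary 2.3]. If $X$ is binomial with mean $\mu$ and $0<\eta\le1$, then $P(|X-\mu|\ge\eta\mu)\le2e^{-\eta^2\mu/3}$.
* **Extinction probability** [3, Chapter V]. Suppose each particle gives birth at rate $b'>1$ and dies at rate $1$. Started from one particle, this branching process dies out with probability $1/b'$.
* **Graphical construction** [6, Part I]. Place recovery marks at rate $1$ on each vertex and arrows at rate $\lambda$ on each directed edge, using independent Poisson processes. A *path* moves forward in time, may follow arrows, and avoids recovery marks. Then $\xi_t$ is the set reached at time $t$ by paths from $\xi_0\times\{0\}$. Reversing time and arrows gives *duality*: for $s<t$, the set of $w$ with a path from $(w,s)$ to $(u,t)$ has the law of $\xi_{t-s}$ under $\mathbb P_u$.

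**Lemma 1.** *If $\eta=\sqrt{12\log n/(np)}\le1$, then $\mathcal G(n,p)$ is $(p,\eta)$-uniform with probability at least $1-2/(n-1)$.*

*Proof.* It suffices to check (1) for $1\le k=|S|\le n/2$. The variable $e(S,S^c)$ is binomial with mean $pk(n-k)\ge knp/2$. So (1) fails for $S$ with probability at most $2n^{-2k}$. There are at most $n^k$ sets of size $k$, and $\sum_{k\ge1}2n^{-k}=2/(n-1)$. ∎

## 3. One community

In this section $\xi$ is the contact process on a single $(p,\eta_n)$-uniform graph, where $\eta_n\to0$. We take $n$ sufficiently large. Every $o(1)$ is uniform in the graph and in the vertices and sets involved.

Fix $0<\varepsilon<\rho$, and call a set *big* if it has more than $\varepsilon n$ vertices.

In a state $S$ of size $k$, the size decreases by one at rate $k$. By (1), it increases by one at a rate $\beta(S)=\lambda e(S,S^c)$ satisfying

$$
(1-\eta_n)\,bk\Bigl(1-\frac kn\Bigr)\le\beta(S)\le(1+\eta_n)\,bk\Bigl(1-\frac kn\Bigr). \tag{2}
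$$

The generator therefore acts on a function $f$ of the size by

$$
\mathcal Lf(S)=\beta(S)\,[f(k+1)-f(k)]+k\,[f(k-1)-f(k)].
$$

**Lemma 2.** *There are constants $C,\kappa>0$, depending only on $b$ and $\varepsilon$, with the following properties. Put $L=C\log n$, and say that $\xi$ **persists** if $\xi_t$ is big for all $t\in[L,e^{\kappa n}]$. Then, for every vertex $v$ and every sequence $r=r_n\to\infty$,*

$$
\mathbb P_v(\xi\text{ persists})=\rho+o(1),\qquad 
\mathbb P_v(\xi_r=\emptyset\text{ and }\xi\text{ is never big})=1-\rho+o(1).
$$

*Proof.* The two events are disjoint, so it suffices to prove the two lower bounds.

*Step 1: early extinction.* Fix $b'>b$. By (2), $\beta(S)\le b'|S|$. Hence $(|\xi_t|)$ is dominated by the branching process with birth rate $b'$ and death rate $1$. That process does not depend on $n$. With probability $1/b'$ it dies out, in which case its lifetime and its maximum are finite. Since $r\to\infty$ and $\varepsilon n\to\infty$, the second event has probability at least $1/b'-o(1)$. Now let $b'\downarrow b$.

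*Step 2: the probability of a fall.* Take any $c>1$ and $\theta>0$ with $c<b(1-\theta)$. By (2),

$$
\beta(S)\ge c|S|\quad\text{whenever }|S|\le\theta n. \tag{3}
$$

For $g(k)=c^{-k}$ we have

$$
\mathcal Lg(S)=(c-1)\,c^{-k}\bigl(k-\beta(S)/c\bigr).
$$

This is at most $0$ if $k\le\theta n$, and at most $bn\,c^{-\theta n}$ otherwise. Apply Dynkin's formula, stopping at time $t$ or when the size is first at most $j$. This gives

$$
\mathbb P_S\Bigl(\min_{s\le t}|\xi_s|\le j\Bigr)\le c^{\,j}\bigl(c^{-|S|}+bnt\,c^{-\theta n}\bigr). \tag{4}
$$

Take $S=\{v\}$, $j=0$ and $t=n$. Since $c$ may be chosen arbitrarily close to $b$,

$$
\mathbb P_v(\xi_n=\emptyset)\le 1/b+o(1). \tag{5}
$$

*Step 3: fast growth.* Now fix $\theta\in(\varepsilon,\rho)$ and $c\in(1,b(1-\theta))$. This is possible because $b(1-\rho)=1$. Let $\sigma$ be the first time that $\xi$ is empty or has more than $\theta n$ vertices.

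Choose $K\ge1$ with $cK>K+2$, and let $f(k)=1/(k+K)$. For $1\le k\le\theta n$, (3) gives

$$
-\frac{\mathcal Lf(S)}{f(k)}\ \ge\ \frac{k}{k+K-1}\Bigl(c\,\frac{k+K-1}{k+K+1}-1\Bigr)\ \ge\ \frac1K\Bigl(\frac{cK}{K+2}-1\Bigr)=:\gamma>0.
$$

So $e^{\gamma(t\wedge\sigma)}f(|\xi_{t\wedge\sigma}|)$ is a supermartingale, and

$$
\mathbb P_v(\sigma>t)\le e^{-\gamma t}f(1)/f(n)\le ne^{-\gamma t}.
$$

Set $C=2/\gamma$. Then $\mathbb P_v(\sigma>L)\le1/n$ and $L\le n$. Together with (5), this shows that, with probability at least $\rho-o(1)$, both $\sigma\le L$ and $|\xi_\sigma|>\theta n$.

Finally, set $\kappa=\frac12(\theta-\varepsilon)\log c$. By (4), a process started with more than $\theta n$ vertices ceases to be big within time $e^{\kappa n}$ with probability at most

$$
e^{-2\kappa n}\bigl(1+bne^{\kappa n}\bigr)=o(1).
$$

The strong Markov property at $\sigma$ gives $\mathbb P_v(\xi\text{ persists})\ge\rho-o(1)$. ∎

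Say that $\xi$ **fizzles** if $\xi_L=\emptyset$ and $\xi$ is never big. By Lemma 2 with $r=L$, a process started from one vertex either persists or fizzles, except with probability $o(1)$.

**Lemma 3.** *For every big set $S$ and every vertex $u$,*

$$
\mathbb P_S(u\in\xi_{2L})=\rho+o(1).
$$

*Proof.* Put $h=n^{-1/2}$. We first show that, for every big set $D$,

$$
\mathbb P_S(\xi_h\cap D\ne\emptyset)=1-o(1). \tag{6}
$$

If $S$ and $D$ share a vertex, that vertex has no recovery mark in $[0,h]$ with probability $e^{-h}$, and (6) follows.

If they are disjoint, then (2) and the bound $k(1-k/n)\le n/4$ give

$$
2\lambda e(S,D)=\beta(S)+\beta(D)-\beta(S\cup D)\ \ge\ \frac{2b|S||D|}{n}-\frac34\eta_nbn\ \ge\ b\varepsilon^2n.
$$

So there is an arrow from $S$ to $D$ during $[0,h]$ with probability at least $1-e^{-b\varepsilon^2\sqrt n/2}$. Given the arrows, neither endpoint of the first such arrow has a recovery mark in $[0,h]$ with probability $e^{-2h}$. This proves (6).

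Now let $D$ be the set of $w$ with a path from $(w,h)$ to $(u,2L)$. Then $u\in\xi_{2L}$ exactly when $\xi_h\cap D\neq\emptyset$. The set $D$ is independent of $\xi_h$, and by duality it has the law of $\xi_{2L-h}$ under $\mathbb P_u$. By Lemma 2, it is big with probability $\rho+o(1)$ and empty with probability $1-\rho+o(1)$. Condition on $D$ and apply (6). ∎

## 4. Two communities

**Proof of Theorem A.** The case $x=0$ is trivial, so let $x>0$. The hypothesis on $|B|$ says exactly that $L/T\to0$. Also $xT\le xn\le e^{\kappa n}$ for large $n$.

*Conditioning on the bridge arrows.* In each direction, arrows across $B$ occur at total rate $\lambda|B|=b/T$. After time is divided by $T$, the law of their times does not depend on $n$. Hence, with probability $1-o(1)$, the times of all bridge arrows in $[0,xT]$, together with $0$ and $xT$, are more than $3L$ apart.

Condition on such a configuration of bridge arrows, including the edges they use. This does not change the law of the marks and arrows inside $G_1$ and $G_2$. Let the arrows from $V_1$ to $V_2$ be $u_i\to w_i$, at times $t_1<\dots<t_N$, and put $t_0=0$. We will show that

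$$
\mathbb P_{v_0}(\tau\le xT\mid\text{bridge arrows})=\rho\bigl(1-(1-\rho^2)^N\bigr)+o(1), \tag{7}
$$

uniformly over these configurations for each fixed $N$. This suffices, because $N$ is Poisson with mean $bx$, and so $\mathbb E(1-\rho^2)^N=e^{-b\rho^2x}$.

Using the same graphical construction, define:

* $\zeta$, the process on $G_1$ alone, started from $v_0$ at time $0$;
* $\zeta^i$, the process on $G_2$ alone, started from $w_i$ at time $t_i$.

Say that arrow $i$ *succeeds* if $u_i\in\zeta_{t_i}$ and $\zeta^i_{t_i+L}$ is big. Let $\mathcal E$ be the event that each of these $N+1$ processes, timed from its own start, persists or fizzles. By Lemma 2, $\mathcal E$ has probability $1-o(1)$.

*On $\mathcal E$, we have $\tau\le xT$ if and only if some arrow succeeds.* If arrow $i$ succeeds, then $\xi_{t_i+L}\supset\zeta^i_{t_i+L}$, so $\tau\le t_i+L\le xT$.

Suppose that no arrow succeeds. We check by induction that $\xi=\zeta$ just before each bridge arrow and at time $xT$. This equality holds up to the first bridge arrow. When it holds, $V_2$ is healthy, so an arrow from $V_2$ to $V_1$ has no effect. Neither does an arrow $i$ with $u_i\notin\zeta_{t_i}$.

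If $u_i\in\zeta_{t_i}$, then $\xi=\zeta\cup\zeta^i$ until the next bridge arrow. Since arrow $i$ does not succeed, $\zeta^i$ fizzles. It is therefore never big, and it is empty before the next bridge arrow and before time $xT$. This completes the induction and shows that $\tau>xT$.

*The probability of a success.* Write $P$ for the conditional law. For $0\le i\le N$, let $Q_i$ be the event that $\zeta_L$ is big and none of the arrows $1,\dots,i$ succeeds. By Lemma 2, $P(Q_0)=\rho+o(1)$.

For $i\ge1$, put $s=t_i-2L$, so that $s>t_{i-1}+L$. The event $Q_{i-1}$ is determined by the graphical construction up to time $s$. On $Q_{i-1}\cap\mathcal E$ the process $\zeta$ persists, so

$$
P(Q_{i-1},\ \zeta_s\text{ is not big})=o(1).
$$

Given any history up to time $s$ in which $\zeta_s$ is big, Lemma 3 shows that $u_i\in\zeta_{t_i}$ with probability $\rho+o(1)$. Independently, $\zeta^i_{t_i+L}$ is big with probability $\rho+o(1)$, by Lemma 2. Therefore

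$$
P(Q_i)=(1-\rho^2)P(Q_{i-1})+o(1),
$$

and so $P(Q_N)=\rho(1-\rho^2)^N+o(1)$.

On $\mathcal E\setminus Q_0$, the process $\zeta$ is empty from time $L$ on, and no arrow succeeds. Hence some arrow succeeds with probability $P(Q_0)-P(Q_N)+o(1)$. This is (7). ∎

**Proof of Corollary B.** Since $1\le m_n=o(np/\log n)$, we have $\eta_n:=\sqrt{12\log n/(np)}\to0$.

Let $\Delta_n$ be the largest value of $|\mathbb P_{v_0}(\tau\le xT)-F(x)|$ over all $(p,\eta_n)$-uniform graphs $G_1,G_2$, all $v_0\in V_1$, and all $B$ with $1\le|B|\le m_n$. Applying Theorem A to a maximizing choice for each $n$ gives $\Delta_n\to0$. By Lemma 1, both random graphs are $(p,\eta_n)$-uniform with probability at least $1-4/(n-1)$. ∎

## 5. Two complements

**Exponential survival.** Let $np/\log n\to\infty$, $0<\varepsilon<\rho$ and $r=\frac2{b-1}\log\log n$. For the contact process on $\mathcal G(n,p)$,

$$
\mathbb P_v\Bigl(\min_{C\log n\le t\le e^{\kappa n}}|\xi_t|\le\varepsilon n\ \Big|\ \xi_r\neq\emptyset\Bigr)\to0\quad\text{in probability.}
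$$

This contains [7, Theorem 1.1].

To prove it, use Lemma 1 to assume that the graph is $(p,\eta_n)$-uniform. If $\xi_r\ne\emptyset$ and $\xi$ does not persist, then neither event of Lemma 2 occurs, which has probability $o(1)$. On the other hand, $\mathbb P_v(\xi_r\neq\emptyset)\ge\mathbb P_v(\xi\text{ persists})=\rho+o(1)$. ∎

**The bound on $|B|$ is sharp.** Let $np/\log n\to\infty$, and let $G_1,G_2$ be as in Theorem A. For every fixed $\delta>0$, the conclusion of Theorem A fails when $|B|=\lceil\delta np/\log n\rceil$.

Indeed, for large $n$ every degree is at most $(1+\eta_n)np+|B|\le2np$. So $(|\xi_t|)$ is dominated by a pure birth process with rate $2b$ per particle. That process is increasing and has mean $e^{2bt}$. Since $T\le\delta^{-1}\log n$, Markov's inequality gives

$$
\mathbb P_{v_0}(\tau\le xT)\le \frac{n^{2bx/\delta}}{\varepsilon n}.
$$

For $0<x<\delta/(2b)$ this tends to $0$, whereas $F(x)>0$. ∎
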